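\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{result}{Result}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Ai}{{\rm Ai}}

\begin{document}
\title{When do detectors detect the Planck scale?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A moving detector can resonate with field modes whose energies lie far above its own gap. I determine when this makes it sensitive to a dispersion relation that is modified at the Planck scale $\kappa$. Consider a detector on an arbitrary smooth trajectory in $D\ge3$ spatial dimensions, coupled to the $n$th power of a scalar field. For a broad class of dispersion relations, I prove that its response approaches the standard one for all smooth finite time windows if and only if its speed stays strictly below the least phase velocity $v_c$. Above $v_c$, the response grows as $\kappa^{n(D-1)-1}$, with an explicit coefficient. I then treat the transition probability rate of a rotating detector, whose large $\kappa$ behavior had been established only in $(2+1)$ dimensions and away from $v_c$. The rate approaches the standard one below $v_c$ and grows as $\kappa^{D-2}$ above it, which settles a problem left open by Louko and Upton. At $v_c$, the correction scales as $\kappa^{2(D-2)/3}$ and has a universal Airy profile. Finally, I show that the effect of the usual sub-luminal dispersion relation grows linearly with $\kappa$, and that a super-luminal relation can suppress the excitation of a fast rotating detector at accelerations arbitrarily far below the Planck scale.
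\end{abstract}

\section{Introduction}

An Unruh-DeWitt detector is a quantum system with discrete levels that is carried along a classical worldline and coupled locally to a quantum field~\cite{unruh,dewitt}. Its response receives contributions from modes of all wavelengths. It is therefore a natural device for testing whether low energy observations are shielded from the Planck scale. A common model of Planck scale physics replaces the linear dispersion relation by $\omega=k\,f(k/\kappa)$ in a preferred frame, with $f(0)=1$. Each mode becomes standard as $\kappa\to\infty$, but the response, being a sum over modes, need not.

Gutti, Kulkarni and Sriramkumar obtained the response of a rotating detector in such a theory as an infinite sum of hypergeometric functions~\cite{gutti}. This work is reviewed in Ref.~\cite{review}, together with non-linearly coupled and finite time detectors. Numerical evaluation of the sum showed negligible corrections for a super-luminal relation and large ones for a sub-luminal relation. The latter were expected to diminish at realistic values of $\kappa$.

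For inertial motion, Kajuri found that a polymer quantized field can excite the detector~\cite{kajuri}. Husain and Louko showed that the inertial rate in $(3+1)$ dimensions is proportional to $\kappa$ once the speed exceeds $v_c=\inf f$, and they anticipated a similar effect for uniform acceleration~\cite{husain}. This threshold is the analog of the Landau velocity~\cite{landau}, and the mechanism is the anomalous Doppler effect~\cite{frolov}. Rotating detectors were subsequently studied numerically in polymer quantization~\cite{stargen}.

The closest earlier result is due to Louko and Upton~\cite{upton}. They extended the inertial analysis to all dimensions. For circular motion in $(2+1)$ dimensions, they proved that the rate tends to the standard one if $v<v_c$ and acquires a finite excess if $v>v_c$. They expected a similar dichotomy in $(3+1)$ and higher dimensions, but left it open for want of uniform estimates on the hypergeometric functions. Related work concerns uniform acceleration~\cite{rinaldi,campo,bailey} and circular motion in condensates and cavities~\cite{tian,bunney}. To my knowledge, neither the higher dimensional problem, nor the behavior at $v=v_c$, nor a criterion for general trajectories has been settled. I shall address all three.

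The article is arranged as follows. Sec.~\ref{sec:setup} describes the field and the detector. In Sec.~\ref{sec:general}, I shall obtain a necessary and sufficient condition for the Planck scale to decouple on an arbitrary trajectory. In Sec.~\ref{sec:rot}, I shall find the rate of the rotating detector below, above and at the critical speed. In Sec.~\ref{sec:examples}, I shall return to the two dispersion relations of Refs.~\cite{gutti,review}. Sec.~\ref{sec:summary} is a summary.

I set $\hbar=c=1$ and work in $(D+1)$-dimensional flat spacetime, at the lowest order in the coupling. Velocities refer to the preferred frame, and $\gamma=(1-v^2)^{-1/2}$. The letters $C$ and $c$ denote positive constants, independent of $\kappa$, that can change from line to line. The symbol $[y]_+^p$ means $y^p$ for $y>0$ and zero otherwise, also when $p=0$.

\section{Detectors coupled to a dispersive field}\label{sec:setup}

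\subsection{Scalar field with a modified dispersion relation}

Let $q=k/\kappa$ and $\varepsilon(q)=q\,f(q)$. The vacuum Wightman function is
\begin{equation}
G^+(t,\bm x)=\int\dd\mu_\kappa(\bm k)\,\ee^{-i\omega t+i\bm k\cdot\bm x},
\qquad
\dd\mu_\kappa=\frac{h(q)\,\dd^D\bm k}{(2\pi)^D\,2k},\qquad\omega=\kappa\,\varepsilon(q).
\end{equation}
A canonically quantized field has $h=1/f$. As in Refs.~\cite{husain,upton}, I allow $h$ to be independent of $f$. Quantities that refer to the standard field, $f=h=1$, will carry the subscript $\infty$. The following is assumed throughout.

\medskip\noindent
(A) The functions $f$ and $h$ are smooth and positive on $[0,q_{\max})$, with $f(0)=h(0)=1$. Either $q_{\max}=\infty$, $h$ is polynomially bounded and $\liminf_{q\to\infty}f\ge1$; or $q_{\max}<\infty$, $h$ is integrable and $h=0$ beyond $q_{\max}$.
\medskip

The critical speed is $v_c=\inf f\le1$. Some results also require that the field be truly dispersive.

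\medskip\noindent
(B) For every finite $q_1$, there exist $C,\eta>0$ such that, for all real $T,Y$ and all $q_2\le q_1$,
\begin{equation}
\Bigl|\int_0^{q_2}\dd q\;h(q)\,\ee^{-iT\varepsilon(q)+iYq}\Bigr|\le C\,(1+|T|)^{-\eta}.
\end{equation}

I shall repeatedly use van der Corput's lemma~\cite{stein}. It states that, if $|\varphi^{(l)}|\ge\lambda$ on an interval (with $\varphi'$ monotonic when $l=1$), then
\[
\Bigl|\int\psi\,\ee^{i\varphi}\Bigr|\le C_l\,\lambda^{-1/l}\,\bigl(\sup|\psi|+{\rm Var}\,\psi\bigr).
\]
Hence (B) holds if $q_{\max}=\infty$ and, at each $q\ge0$, some derivative of $\varepsilon$ of order two or higher is non-zero. This includes every non-constant $f$ that is analytic on $[0,\infty)$.

In polar coordinates, $G^+(t,\bm x)=\kappa^{D-1}K(\kappa t,\kappa|\bm x|)$, where
\begin{equation}
K(T,X)=\frac{Q_D}{2\pi}\int_0^\infty\dd q\;q^{D-2}h(q)\,\ee^{-i\varepsilon T}
\int_{-1}^1\dd y\,(1-y^2)^{(D-3)/2}\,\ee^{iqXy}
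\label{eq:K}
\end{equation}
and $Q_D^{-1}=(4\pi)^{(D-1)/2}\,\Gamma[(D-1)/2]$.

\subsection{Response of non-linearly coupled detectors}

Let the detector have the gap $E$, of either sign, and let it be coupled to the normal ordered operator $:\!\hat\phi^n\!:$~\cite{suzuki,review}. It moves on a smooth time-like trajectory $\bm x(t)$, with velocity $\bm v(t)$ and proper time $\tau$. It is switched by a real, smooth window $W(\tau)$ of compact support. Up to a factor that depends only on the detector's internal structure and coupling constant, the transition probability is
\begin{align}
P_\kappa(E)&=n!\int\dd t\int\dd t'\;\overline{w(t)}\,w(t')\,
\bigl[G^+\bigl(t-t',\bm x(t)-\bm x(t')\bigr)\bigr]^n\label{eq:P1}\\
&=n!\int\prod_{j=1}^n\dd\mu_\kappa(\bm k_j)\;|A|^2,\label{eq:P2}
\end{align}
where $w=W\,\ee^{iE\tau}\,\dd\tau/\dd t$ and
\begin{equation}
A=\int\dd t\;w(t)\,\ee^{i\Phi(t)},\qquad
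\Phi(t)=\sum_{j=1}^n\,[\omega_jt-\bm k_j\cdot\bm x(t)].
\end{equation}
Eq.~(\ref{eq:P2}) shows that $P_\kappa^{1/2}$ is a seminorm in $w$.

I shall also need the rate of a gapless inertial detector, in units where $\kappa=1$. With $\varepsilon_j=\varepsilon(q_j)$, it is
\begin{equation}
\Gamma_n(v)=\frac{2\pi\,n!}{\gamma}\int\prod_{j=1}^n\dd\mu_1(\bm q_j)\;
\delta\Bigl[\sum_j(\varepsilon_j-\bm q_j\cdot\bm v)\Bigr]
\label{eq:Gn}
\end{equation}
for $v>0$, and I set $\Gamma_n(0)=0$. For $n=1$, this is the Cherenkov rate of Refs.~\cite{husain,upton},
\begin{equation}
\Gamma_1(v)=\frac{Q_D}{\gamma\,v}\int\dd q\;q^{D-3}\,h(q)\,
\bigl[1-f^2(q)/v^2\bigr]_+^{(D-3)/2}.
\label{eq:G1}
\end{equation}

\section{Finite time detectors on arbitrary trajectories}\label{sec:general}

Let $v_W$ be the largest speed of the detector on the support of $W$. In the next three sub-sections, I shall prove the following.

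\begin{result}\label{r:1}
Let $D\ge3$, $n\ge1$ and $E$ be fixed, and let $\kappa\to\infty$.

(a) If $v_W<v_c$, and $f-1$ and $h-1$ are ${\cal O}(q^s)$ at small $q$ (as is always true for $s=1$), then $P_\kappa=P_\infty+{\cal O}(\kappa^{-s})$.

(b) Assume {\rm (B)}. If $v_c=0$, assume also that the velocity does not vanish on the support of $W$. Then
\begin{equation}
\lim_{\kappa\to\infty}\frac{P_\kappa(E)}{\kappa^{n(D-1)-1}}
=\int\dd\tau\;W^2(\tau)\;\Gamma_n\bigl(|\bm v(\tau)|\bigr),
\label{eq:local}
\end{equation}
and $\Gamma_n(v)>0$ precisely when $v>v_c$.

(c) Assume {\rm (B)} and $q_{\max}=\infty$. Then $P_\kappa\to P_\infty$ for every window supported in an open interval $I$ if and only if $|\bm v|<v_c$ throughout $I$.
\end{result}

\subsection{Motion below the critical speed}

Let $S=\sum_jk_j$. The derivatives of $\Phi$ of order two and higher do not involve the frequencies, and each is bounded by $C\,S$. Suppose that $\Phi'\ge\lambda S$ on the support of $w$, for some $\lambda>0$. Then $1/\Phi'$ and its derivatives are ${\cal O}(1/S)$, and repeated integration by parts gives
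\begin{equation}
|A|\le C_N\,\|w\|_{C^N}\,(1+S)^{-N}\qquad\text{for every }N.
\label{eq:nonstat}
\end{equation}
The constant depends only on $N$, $\lambda$ and the relevant part of the trajectory.

If $v_W<v_c$, this applies to all modes with $\lambda=v_c-v_W$, for both the modified and the standard field. Fix $0<q_0<q_{\max}$. By (A) and Eq.~(\ref{eq:nonstat}), the modes with some $k_j>\kappa q_0$ contribute less than any inverse power of $\kappa$.

For the remaining modes, $\prod_jh(q_j)-1={\cal O}(S^s/\kappa^s)$ and $\sum_j\omega_j-S={\cal O}(S^{s+1}/\kappa^s)$. The amplitude depends on $\kappa$ only through the total frequency $\sum_j\omega_j$. Its derivative with respect to that frequency is the same integral with $w$ replaced by $itw$. This derivative obeys a bound of the form~(\ref{eq:nonstat}) for all total frequencies $\ge v_cS$, a range that includes both the modified and the standard values. The integrands of $P_\kappa$ and $P_\infty$, relative to $\prod_j\dd\mu_\infty$, therefore differ by at most $C_N\,\kappa^{-s}(1+S)^{-N}$ for every $N$. Integration proves part (a).

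\subsection{Motion above the critical speed}

I begin with two reductions. First, if $v_c>0$, write $w=w_1+w_2$ with smooth $w_1$ and $w_2$, supported where $|\bm v|\le2v_c/3$ and where $|\bm v|\ge v_c/3$, respectively. By part (a), the response to $w_1$ is bounded. As $P_\kappa^{1/2}$ is a seminorm and $n(D-1)>1$, removing $w_1$ does not change the left hand side of Eq.~(\ref{eq:local}). It does not change the right hand side either, since the argument of the delta function in Eq.~(\ref{eq:Gn}) is positive for $v<v_c$. I may therefore assume in all cases that $|\bm v|\ge v_0>0$ on the support of $w$.

Second, let $\lambda=(1-v_W)/2$ and choose $q_0$ such that $f\ge v_W+\lambda$ for all modes with $q>q_0$. Every mode then satisfies $\varepsilon-\bm q\cdot\bm v\ge\lambda q-2q_0$. Hence $\Phi'\ge\lambda S/2$ whenever $\sum_jq_j\ge q_1=4nq_0/\lambda$. Such modes do not contribute to $\Gamma_n$, and by Eq.~(\ref{eq:nonstat}) their contribution to $P_\kappa$ is smaller than any inverse power of $\kappa$. I may thus set $h=0$ for $q>q_1$.

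The function $K$ is now continuous, and it satisfies
\begin{equation}
|K(T,X)|\le C\,(1+|T|)^{-\eta}\,(1+X)^{-1}.
\label{eq:Kbound}
\end{equation}
To see this, perform the $q$ integral in Eq.~(\ref{eq:K}) first. Condition (B), with $Y=Xy$, and an integration by parts against the monotonic factor $q^{D-2}$ give $|K|\le C(1+|T|)^{-\eta}$. Next, for $D\ge3$, the function $U(y)=[1-y^2]_+^{(D-3)/2}$ has total variation two, and the $y$ integral equals $(i/qX)\int\ee^{iqXy}\,\dd U(y)$. The same argument, with the factor $q^{D-3}$, then gives $X|K|\le C(1+|T|)^{-\eta}$.

Setting $t=t'+T/\kappa$ in Eq.~(\ref{eq:P1}), I obtain
\begin{equation}
\frac{P_\kappa}{\kappa^{n(D-1)-1}}=n!\int\dd t'\,w(t')\int\dd T\;\overline{w(t)}\;
K^n\bigl(T,\kappa|\bm x(t)-\bm x(t')|\bigr).
\end{equation}
By compactness, there is a $t_0>0$ such that $|\bm x(t)-\bm x(t')|\ge v_0|t-t'|/2$ whenever $t'$ is in the support of $w$ and $|t-t'|\le t_0$. In the region $|T|\le\kappa t_0$, the integrand is therefore bounded by $C(1+|T|)^{-1-\eta}$, and the limit can be taken under the integral.

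The region $|T|>\kappa t_0$ needs care, because the detector can revisit a point in space. There, Eq.~(\ref{eq:Kbound}) bounds the inner integral by
\begin{equation}
C\,\kappa^{-\eta}\int_{{\rm supp}\,w}\frac{\kappa\,\dd t}{1+\kappa|\bm x(t)-\bm x(t')|}
\le C\,\kappa^{-\eta}\,\ln\kappa .
\end{equation}
The last inequality holds because the support is covered by finitely many intervals, on each of which the component of $\bm v$ along some fixed direction exceeds $v_0/2$. This region thus drops out, and the limit is
\begin{equation}
n!\int\dd t\;|w(t)|^2\int\dd T\;K^n\bigl(T,|\bm v(t)|\,|T|\bigr).
\label{eq:limit}
\end{equation}

Now, $K^n(T,v|T|)$ is the Fourier transform of the distribution of $\Delta=\sum_j(\varepsilon_j-\bm q_j\cdot\bm v)$ under $\prod_j\dd\mu_1$. It is integrable by Eq.~(\ref{eq:Kbound}). The distribution hence has a continuous density $\rho_n(\Delta)$, and the $T$ integral equals $2\pi\rho_n(0)$. Since $|w|^2\dd t=W^2\dd\tau/\gamma$, the expression~(\ref{eq:limit}) is the right hand side of Eq.~(\ref{eq:local}).

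It remains to decide when $\Gamma_n$ is positive. If $v\le v_c$, then $\Delta\ge0$, and continuity forces $\rho_n(0)=0$. For general $v>0$, the angular integral gives
\begin{equation}
\rho_1(\Delta)=\frac{Q_D}{2\pi v}\int\dd q\;q^{D-3}h(q)
\Bigl[1-\frac{(\varepsilon-\Delta)^2}{q^2v^2}\Bigr]_+^{(D-3)/2}.
\end{equation}
This holds at every $\Delta$, as the right hand side is continuous. (For $D=3$, continuity follows because (B) prevents $\varepsilon\pm vq$ from being constant on a set of positive measure.) If $v>v_c$, then $f<v$ on some interval, and $\rho_1$ is positive near $\Delta=0$. Its $n$-fold convolution $\rho_n$ is then positive at zero. This proves part (b).

\subsection{Motion that just reaches the critical speed}

The sufficiency in part (c) follows from part (a). If the speed exceeds $v_c$ somewhere in $I$, part (b) provides a window for which $P_\kappa$ diverges. The remaining case is that $|\bm v|\le v_c$ on $I$, with equality at some instant, say, $t=\tau=0$. Then $v_c<1$, and (A) implies that $f(q_*)=v_c$ for some $q_*>0$.

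Choose $\bm x(0)=0$, and let $\parallel$ and $\perp$ refer to the unit vector $\bm e=\bm v(0)/v_c$. The lag $L(t)=v_ct-x_\parallel(t)$ satisfies
\begin{equation}
L'\ge0,\qquad L'(0)=0,\qquad|\bm v_\perp|^2\le2v_cL',
\label{eq:lag}
\end{equation}
and the phase can be written as
\begin{equation}
\Phi=\sum_j\bigl[(\omega_j-v_ck_{j\parallel})\,t+k_{j\parallel}L(t)-\bm k_{j\perp}\cdot\bm x_\perp(t)\bigr].
\end{equation}

Introduce a time scale $\ell$ with $\kappa^{-1/3}\le\ell\le1$ and a small constant $p$. Consider only the modes with $|\bm k_j-\kappa q_*\bm e|\le p\,(\kappa/\ell)^{1/2}$. The function $\omega-v_ck_\parallel$ is non-negative and vanishes at the center of this ball, so that $0\le\omega_j-v_ck_{j\parallel}\le Cp^2/\ell$. If $|A|\ge c\,\ell$ for all these modes, then Eq.~(\ref{eq:P2}) gives, for $D\ge3$ and large $\kappa$,
\begin{equation}
P_\kappa\ge c\,\ell^2\bigl[\kappa^{-1}(\kappa/\ell)^{D/2}\bigr]^n
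\ge c\,(\kappa\ell)^{1/2}\ge c\,\kappa^{1/3}.
\label{eq:lower}
\end{equation}

Suppose first that $L=\beta t^r+{\cal O}(t^{r+1})$ with $\beta\ne0$. By Eq.~(\ref{eq:lag}), $r\ge3$ is odd, $\beta>0$, and $\bm v_\perp$ vanishes at least to order $(r-1)/2$. Take $\ell=\kappa^{-1/r}$, and fix a window with $W(0)\ne0$ on whose support $L'\ge c\,t^{r-1}$. Since $|\bm k_{j\perp}|\le p\,\kappa\,\ell^{(r-1)/2}$, for small $p$ and $|t|\ge\ell$ one has
\[
\Phi'\ge c\,\kappa\,t^{r-1},\qquad|\Phi''|\le C\,\kappa\,|t|^{r-2}.
\]
One integration by parts shows that the region $|t|\ge\Lambda\ell$, with $\Lambda\ge1$, contributes ${\cal O}(\ell\Lambda^{1-r})$ to $A$. For $t=\ell z$ with $|z|\le\Lambda$, the phase is $nq_*\beta z^r+{\cal O}_\Lambda(p)+o(1)$. Moreover,
\begin{equation}
\int_{-\infty}^\infty\dd z\;\ee^{inq_*\beta z^r}
=2\,(nq_*\beta)^{-1/r}\,\Gamma(1+1/r)\cos(\pi/2r)\ne0 .
\end{equation}
On choosing first $\Lambda$ large and then $p$ small, I obtain $|A|\ge c\,\ell$. By Eq.~(\ref{eq:lower}), $P_\kappa$ diverges for this window.

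Suppose instead that $L$ vanishes to infinite order at $t=0$. Then so does $\bm x_\perp$. Assume that $P_\kappa$ converges for every window supported in a closed interval around zero. Each $P_\kappa^{1/2}$ is a continuous seminorm on the Fr\'echet space of these windows, by Eq.~(\ref{eq:nonstat}) applied to the modes with $\sum_jq_j\ge q_1$. The Banach-Steinhaus theorem then yields $C$ and $N\ge1$ such that $P_\kappa\le C\|W\|^2_{C^N}$ for all these windows and all positive integers $\kappa$.

Now take $\ell=\kappa^{-1/(12N)}$ and $W(\tau)=W_1(\tau/\ell)$, with a fixed non-zero window $W_1\ge0$. On its support, $\Phi+E\tau={\cal O}(p^2)+o(1)$, so that $|A|\ge c\,\ell$ for small $p$. Eq.~(\ref{eq:lower}) gives $P_\kappa\ge c\,\kappa^{1/3}$, whereas $\|W\|_{C^N}^2\le C\kappa^{1/6}$. This contradiction completes the proof of Result~\ref{r:1}.

\subsection{Uniformly accelerated motion}

A detector with proper acceleration $g$ that is at rest at $\tau=0$ has the speed $\tanh(g|\tau|)$. For windows supported within $g|\tau|<{\rm artanh}\,v_c$, the standard finite time response is recovered. For any window that extends beyond this interval, the response grows as $\kappa^{n(D-1)-1}$. This proves the behavior anticipated in Ref.~\cite{husain} and supplies its coefficient. Since the coefficient is independent of $E$, one has $P_\kappa(E)/P_\kappa(-E)\to1$, and no thermal factor survives at the leading order.

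For a super-luminal field, $v_c=1$, and the standard response is recovered for every fixed window. No uniformity in the length of the window is claimed, so this is consistent with the late time deviations found in Ref.~\cite{campo}.

\section{Response of the rotating detector}\label{sec:rot}

I now take $n=1$ and let the detector remain on forever, on a circle of radius $\sigma$ with angular velocity $\Omega>0$ and speed $v=\sigma\Omega$. The relevant quantity is the rate $R_\kappa(E)=\int\dd u\,\ee^{-iEu}G^+(u)$, where $u$ is the difference in proper time. The limit of infinite duration precedes the limit $\kappa\to\infty$ here, so a separate argument is needed.

\subsection{The rate in terms of integrated Bessel functions}

On the circle, $|\bm x-\bm x'|=2\sigma|\sin(\gamma\Omega u/2)|$. I insert the identity $\cos(z\sin\varphi)=\sum_mJ_{2m}(z)\,\ee^{2im\varphi}$ in Eq.~(\ref{eq:K}) and integrate over $u$. With $\bar E=E/(\gamma\Omega)$ and $H=h/|\varepsilon'|$, the result is
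\begin{equation}
R_\kappa(E)=\frac{Q_D}{\gamma\,\sigma^{D-2}}\sum_{m>\bar E}\sum_{q_m}H(q_m)\,b_m(x_m),
\qquad x_m=\sigma\kappa\,q_m,
\label{eq:R}
\end{equation}
where
\begin{equation}
b_m(x)=\int_0^{2x}\dd y\;(x^2-y^2/4)^{(D-3)/2}\,J_{2m}(y).
\end{equation}
The inner sum runs over the roots of
\begin{equation}
\varepsilon(q_m)=(m-\bar E)\,\Omega/\kappa,
\qquad\text{that is,}\qquad m-\bar E=x_m\,f(q_m)/v .
\label{eq:root}
\end{equation}
Comparison with the expansion in cylindrical modes shows that $b_m(\sigma k)$ is a positive multiple of the angular average of $J_m^2(\sigma k_\perp)$, with $k_\perp$ the wavenumber in the plane of the orbit. Hence $b_m\ge0$. The advantage of this form over the hypergeometric one is that it admits the following two uniform estimates.

\paragraph{Near and below the turning point.}
Let $D\ge2$, $m\ge1$ and $a=(x-m)/m^{1/3}$. For $a\le a_0$,
\begin{equation}
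b_m(x)\le C(a_0)\,(x\,m^{1/3})^{(D-3)/2}\,\ee^{a}.
\label{eq:b1}
\end{equation}
If $m\to\infty$ and $a\to a_\infty$, then
\begin{equation}
\frac{b_m(x)}{m^{2(D-3)/3}}\to F_D(2a_\infty),\qquad
F_D(z)=\int_0^\infty\dd t\;t^{(D-3)/2}\,\Ai(t-z).
\label{eq:b2}
\end{equation}

To prove these, set $\nu=2m$ and $\beta=\nu^{-1/3}$, and shift $\theta\to\theta-i\beta$ in $J_\nu(y)=(2\pi)^{-1}\int_{-\pi}^\pi\dd\theta\,\ee^{i(y\sin\theta-\nu\theta)}$. For $y\ge0$, this gives
\begin{equation}
|J_\nu(y)|\le\int_{-\pi}^\pi\frac{\dd\theta}{2\pi}\,\ee^{y\cos\theta\sinh\beta-\nu\beta}
\le\frac{C\,\ee^{y\sinh\beta-\nu\beta}}{(1+y\beta)^{1/2}} .
\end{equation}
Write $y=2m+m^{1/3}z$ with $z\le2a_0$. Then $y\sinh\beta-\nu\beta=2^{-1/3}z+{\cal O}(1)$ and $\nu^{2/3}\le(1+y\beta)(1+|z|)$. Therefore, $j_m(z)=m^{1/3}J_{2m}(2m+m^{1/3}z)$ satisfies $|j_m(z)|\le C(a_0)\,\ee^{z/2}$. Rescaling $\theta$ by $\beta$ in the shifted integral also yields the familiar limit $j_m(z)\to\Ai(-z)$, locally uniformly in $z$~\cite{dlmf}. The substitution $y=2x-m^{1/3}t$ now gives
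\begin{equation}
b_m(x)=(x\,m^{1/3})^{\frac{D-3}{2}}\int_0^{2x/m^{1/3}}\dd t\,
\Bigl[t\,\Bigl(1-\frac{m^{1/3}t}{4x}\Bigr)\Bigr]^{\frac{D-3}{2}}j_m(2a-t).
\end{equation}
The factor in the round brackets lies between $1/2$ and $1$. The bound~(\ref{eq:b1}) follows at once, and the limit~(\ref{eq:b2}) follows by dominated convergence.

\paragraph{For all orders and arguments.}
Let $D\ge3$. For all $m$ and $x>0$,
\begin{equation}
b_m(x)\le C\,x^{D-3},
\label{eq:b3}
\end{equation}
and, if $x\to\infty$ with $|m|/x\to r\ne1$, then
\begin{equation}
x^{3-D}\,b_m(x)\to[1-r^2]_+^{(D-3)/2}.
\label{eq:b4}
\end{equation}

To prove these, define ${\cal I}_m(y)=\int_0^y\dd y'J_{2m}(y')$. Let $\pi_D$ be the probability measure on $[0,1]$ with $\pi_D([z,1])=(1-z^2)^{(D-3)/2}$ for $z<1$. It has no atom except at $z=1$ when $D=3$. By Fubini's theorem,
\[
x^{3-D}b_m(x)=\int\dd\pi_D(z)\;{\cal I}_m(2xz).
\]
As $|{\cal I}_m(y)|\le1$ for $y\le1$, both claims follow once I show that
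\begin{equation}
\bigl|{\cal I}_m(y)-\Theta(y-2|m|)\bigr|\le
C\,\Bigl(1+\frac{|y-2|m||}{y^{1/3}}\Bigr)^{-3/4},\qquad y\ge1 .
\label{eq:I}
\end{equation}
Integrating $J_{2m}(y)=(2/\pi)\int_0^{\pi/2}\dd\theta\,\cos(2m\theta)\cos(y\sin\theta)$ over $y$ gives
\begin{equation}
{\cal I}_m(y)=\frac1\pi\sum_{\xi=y\pm2|m|}\int_0^{\pi/2}\dd\theta\;\frac{\sin\varphi(\theta)}{\sin\theta},
\qquad\varphi=\xi\theta-y\,(\theta-\sin\theta).
\end{equation}
For $|\xi|\ge y^{1/3}$, divide the range at $\theta_1=(y|\xi|)^{-1/4}$ and $\theta_2=\min[\pi/2,(|\xi|/y)^{1/2}]$.
\begin{itemize}
\item On $[0,\theta_1]$, replacing $\varphi$ by $\xi\theta$ costs ${\cal O}(y\theta_1^3)$. The Dirichlet integral that remains is $(\pi/2)\,{\rm sgn}\,\xi+{\cal O}(1/|\xi|\theta_1)$.
\item On $[\theta_1,\theta_2]$, $\varphi'$ is monotonic and $|\varphi'|\ge|\xi|/2$. By van der Corput's lemma, the contribution is ${\cal O}(1/|\xi|\theta_1)$.
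\item On $[\theta_2,\pi/2]$, if it is non-trivial, $|\varphi''|\ge y\sin\theta_2$. The contribution is ${\cal O}(y^{-1/2}\theta_2^{-3/2})$.
\end{itemize}
Each error is ${\cal O}(y^{1/4}|\xi|^{-3/4})$. For $|\xi|<y^{1/3}$, take $\theta_1=\theta_2=y^{-1/3}$. The first and the last ranges then each contribute ${\cal O}(1)$. This establishes Eq.~(\ref{eq:I}).

\subsection{Rotation below and above the critical speed}

For the rest of this section, I assume, in addition to (A):

\medskip\noindent
(C) $q_{\max}=\infty$, $\varepsilon'>0$, and $H$ is polynomially bounded.
\medskip

Eq.~(\ref{eq:root}) then has exactly one root for each $m>\bar E$. The class of dispersion relations considered for circular motion in Ref.~\cite{upton} satisfies (A) and (C), as well as the condition on $f$ in part (b) below.

\begin{result}\label{r:2}
Let $D\ge3$, and let $\sigma$, $v$ and $E$ be fixed as $\kappa\to\infty$.

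(a) If $v<v_c$, then $R_\kappa(E)\to R_\infty(E)$.

(b) If $v>v_c$, and $f=v$ only on a set of measure zero, then
\begin{equation}
\kappa^{2-D}\,R_\kappa(E)\to\Gamma_1(v)>0 .
\end{equation}
\end{result}

The following observation holds for $D\ge2$ and $\sigma\kappa\ge1$. Suppose that $f(q_m)\ge v+\lambda$, with $\lambda>0$ fixed. By Eq.~(\ref{eq:root}), for large $m$, the ratio $x_m/m$ is bounded by a constant less than one, and $x_m$ is bounded away from zero. Eq.~(\ref{eq:b1}) and the polynomial bound on $H$ then give, uniformly in $\kappa$,
\begin{equation}
H(q_m)\,b_m(x_m)\le C\,\ee^{-c\,m^{2/3}}.
\label{eq:small}
\end{equation}
If, in addition, $q_m$ is bounded away from zero, then $m\ge c\,\kappa$. The sum of such terms is smaller than any inverse power of $\kappa$.

When $v<v_c$, Eq.~(\ref{eq:small}) applies to all large $m$. For each fixed $m$, $x_m\to(m-\bar E)v$ and $H(q_m)\to1$. Dominated convergence proves part (a).

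When $v>v_c$, choose $q_0$ such that $f\ge(1+v)/2$ for $q\ge q_0$. The terms with $q_m\ge q_0$ are negligible. Following the strategy used in $(2+1)$ dimensions in Ref.~\cite{upton}, I write the others as a Riemann sum:
\begin{equation}
\frac{R_\kappa}{\kappa^{D-2}}=\frac{Q_D}{\gamma v}\sum_{q_m<q_0}\frac{\Omega}{\kappa}\;
H(q_m)\,q_m^{D-3}\,\bigl[x_m^{3-D}\,b_m(x_m)\bigr]+o(1).
\label{eq:riemann}
\end{equation}
The values $\varepsilon(q_m)$ are spaced by $\Omega/\kappa$, so the sum is the integral of a step function of $\varepsilon$. This function is uniformly bounded, by Eq.~(\ref{eq:b3}). If $q_m\to q>0$, then $m/x_m\to f(q)/v$. By Eq.~(\ref{eq:b4}), the square bracket thus tends to $[1-f^2/v^2]_+^{(D-3)/2}$ almost everywhere. Since $H\,\dd\varepsilon=h\,\dd q$, dominated convergence gives Eq.~(\ref{eq:G1}) and proves part (b).

\subsection{Rotation at the critical speed}

The two regimes are joined across a range of speeds of relative width $(\sigma\kappa)^{-2/3}$.

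\begin{result}\label{r:3}
Let $D\ge2$, with $E\ne0$ if $D=2$. Suppose that $v_c<1$ is attained at a single point $q_*$, with $f''(q_*)>0$. Set $M=\sigma\kappa q_*$ and $v=v_c\,(1+\zeta M^{-2/3})$. As $\kappa\to\infty$ with $\sigma$, $E$ and $\zeta$ fixed,
\begin{equation}
R_\kappa(E)=R_\infty(E)+
\frac{h(q_*)\,\bigl[F_{D+1}(2\zeta)+o(1)\bigr]}{2\,\gamma\,q_*\sqrt{v_c\,f''(q_*)}\;\Gamma(D/2)}
\left(\frac{M^{2/3}}{\sqrt{4\pi}\,\sigma}\right)^{D-2},
\label{eq:critical}
\end{equation}
where $R_\infty$ and $\gamma$ are evaluated at $v_c$.
\end{result}

Choose $q_->0$ such that $f\ge(1+v_c)/2$ on $[0,q_-]$. By Eq.~(\ref{eq:small}), the terms with $q_m\le q_-$ sum to $R_\infty+o(1)$, as before. (A term with $m$ at the lower limit of the sum causes no difficulty, since $b_m(0^+)=0$ unless $D=2$ and $m=0$.) The terms with $q_m>q_-$ that lie outside a fixed, small neighborhood of $q_*$ are negligible.

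Inside this neighborhood, write $q_m=q_*(1+M^{-1/3}y_m)$ and $\alpha=q_*^2f''(q_*)/(2v_c)$. Eq.~(\ref{eq:root}) gives
\begin{equation}
a_m=\frac{x_m-m}{m^{1/3}}=\frac{x_m\,[v-f(q_m)]/v-\bar E}{m^{1/3}} .
\end{equation}
Here, $x_m$ and $m$ are both comparable to $M$. Taylor's theorem therefore gives $a_m\le C-c\,y_m^2$, and $a_m\to\zeta-\alpha y^2$ when $y_m\to y$. Consecutive values of $y_m$ are spaced by $M^{-2/3}v/\varepsilon'$, with $\varepsilon'$ evaluated at an intermediate point.

The bound~(\ref{eq:b1}) thus dominates the Riemann sum by a Gaussian in $y$. By Eq.~(\ref{eq:b2}), these terms contribute
\begin{equation}
\frac{Q_D\,h(q_*)\,M^{2(D-2)/3}}{\gamma\,v_c\,\sigma^{D-2}}
\left[\int_{-\infty}^\infty\dd y\;F_D(2\zeta-2\alpha y^2)+o(1)\right].
\end{equation}
In the double integral over $y$ and $t$, I use $t+2\alpha y^2$ as one of the variables. The other integral is a beta function, and
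\begin{equation}
\int_{-\infty}^\infty\dd y\;F_D(2\zeta-2\alpha y^2)
=\sqrt{\frac{\pi}{2\alpha}}\;\frac{\Gamma[(D-1)/2]}{\Gamma(D/2)}\;F_{D+1}(2\zeta).
\label{eq:conv}
\end{equation}
Inserting the values of $Q_D$ and $\alpha$ proves Eq.~(\ref{eq:critical}).

Three comments may be useful. First, $F_D\ge0$ by Eq.~(\ref{eq:b2}), and $F_D(z)>0$ for $z\le0$. Eq.~(\ref{eq:conv}) then shows that the profile $F_{D+1}$ is positive everywhere. Hence, for the dispersion relations covered by Results~\ref{r:2} and~\ref{r:3}, the rate approaches the standard one if and only if $v<v_c$.

Second, the profile depends only on the dimension. Exactly at the critical speed, the Mellin transform of the Airy function~\cite{dlmf} gives
\begin{equation}
F_{D+1}(0)=\frac{\Gamma(D/2)}{3^{(D+4)/6}\;\Gamma[(D+4)/6]} .
\end{equation}
In $(3+1)$ dimensions, the rate therefore grows as $\kappa^{2/3}$. A similar Airy rounding of the threshold is known in synchrotron-Cherenkov radiation~\cite{schwinger}.

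Third, for $D=2$, one has $F_3(z)\to1$ as $z\to\infty$. The prefactor in Eq.~(\ref{eq:critical}) is then the limit, as $v\downarrow v_c$, of the excess rate in Eq.~(4.8) of Ref.~\cite{upton}, which provides an independent check. At $v=v_c$, the detector registers exactly one third of this jump.

\section{Sub-luminal and super-luminal relations revisited}\label{sec:examples}

Refs.~\cite{gutti,review} consider the dispersion relations $f=(1\mp q^2)^{1/2}$, with $h=1/f$. I shall discuss them in turn.

\subsection{The sub-luminal case}

As in those references, I take $D=3$ and retain only the modes with real frequencies. Thus $q_{\max}=1$ and $v_c=0$.

To verify (B), set $q=\sin\vartheta$. Then $h\,\dd q=\dd\vartheta$, and the phase is $\varphi=-(T/2)\sin2\vartheta+Y\sin\vartheta$. It satisfies
\[
\varphi''+\varphi^{(4)}=-6T\sin2\vartheta,\qquad\varphi'''+\varphi^{(5)}=-12T\cos2\vartheta .
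\]
At each point, one of these four derivatives therefore exceeds $|T|$ in magnitude. As they are trigonometric polynomials of degree two, the range splits into a bounded number of intervals, on each of which a fixed derivative does so. Van der Corput's lemma gives (B) with $\eta=1/5$.

Eq.~(\ref{eq:G1}) is now elementary:
\begin{equation}
\Gamma_1(v)=\frac{1}{4\pi\gamma v}\int_{\sqrt{1-v^2}}^1\frac{\dd q}{\sqrt{1-q^2}}
=\frac{\arcsin v}{4\pi\,\gamma\,v}.
\end{equation}
By Result~\ref{r:1}(b), the finite time response of a rotating detector is asymptotic to $\kappa\,\Gamma_1(v)\int\dd\tau\,W^2$, at every non-zero speed.

For the rate, condition (C) fails, but the argument is easily adapted. There are two roots for each $\varepsilon_m=(m-\bar E)\Omega/\kappa$ in $(0,1/2)$, and $H=(1-4\varepsilon_m^2)^{-1/2}$ at both. On each branch, the step function in Eq.~(\ref{eq:riemann}) is non-negative and converges almost everywhere. Fatou's lemma gives
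\begin{equation}
\liminf_{\kappa\to\infty}\frac{R_\kappa(E)}{\kappa}\ge\frac{\arcsin v}{4\pi\,\gamma\,v}.
\label{eq:linear}
\end{equation}
Since $H$ is increasing and integrable in $\varepsilon$, dominated convergence applies to all terms except those with the largest $\varepsilon_m$, say, $\varepsilon_{\rm top}$. These are ${\cal O}[(1/2-\varepsilon_{\rm top})^{-1/2}]$. Hence $R_\kappa/\kappa$ converges to the right hand side of Eq.~(\ref{eq:linear}) along any sequence with $\kappa^2(1/2-\varepsilon_{\rm top})\to\infty$. This condition excludes only narrow resonances with the maximum of the frequency.

The sub-luminal correction thus does not diminish at realistic values of the Planck scale, contrary to the expectation in Ref.~\cite{review}. It grows at least linearly with $\kappa$.

\subsection{The super-luminal case}

For $f=(1+q^2)^{1/2}$, one has $v_c=1$, and Result~\ref{r:2}(a) proves that the standard rate is recovered at each fixed speed. The convergence is not uniform as $v\to1$, however, even at a fixed proper acceleration $g=\gamma^2v^2/\sigma$.

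\begin{result}\label{r:4}
Let $D\ge3$, $f=(1+q^2)^{1/2}$ and $h=1/f$. Let $\gamma\to\infty$ with ${\cal E}=E/g\ge0$ and $\chi=\gamma^2g/\kappa$ fixed. Then
\begin{equation}
\frac{R_\kappa(E)}{g^{D-2}}\to Q_D\int_0^\infty\dd y\;y^{2(D-3)/3}\,
F_D\Bigl(-\frac{2{\cal E}+y+\chi^2y^3}{y^{1/3}}\Bigr).
\label{eq:super}
\end{equation}
The right hand side decreases strictly with $\chi$, from the standard limit at $\chi=0$ to zero as $\chi\to\infty$.
\end{result}

In this case, $H=(1+2q^2)^{-1}\le1$ and $\bar E={\cal E}\gamma v$. Put $y_m=m/\gamma^3$. Eq.~(\ref{eq:root}) gives $x_m\le vm$, so that $a_m\le-(1-v)\,m^{2/3}\le-y_m^{2/3}/2$. By Eq.~(\ref{eq:b1}),
\[
\gamma^{-2(D-3)}\,b_m(x_m)\le C\,y_m^{2(D-3)/3}\exp(-y_m^{2/3}/2).
\]
If $y_m\to y>0$, then $x_m/m\to1$, $\gamma q_m\to\chi y$ and $H\to1$. It follows that
\begin{equation}
m-x_m=\bar E+x_m\,[f(q_m)/v-1]=\gamma\,\bigl[{\cal E}+(y+\chi^2y^3)/2+o(1)\bigr].
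\end{equation}
Thus $2a_m$ tends to the argument of $F_D$ in Eq.~(\ref{eq:super}). The $y_m$ are spaced by $\gamma^{-3}$, and $\gamma^2/(\sigma g)\to1$. Eq.~(\ref{eq:b2}) and dominated convergence now give the stated limit. The same calculation for the standard field gives the value at $\chi=0$. The remaining assertions follow because $\Ai$ decreases strictly to zero on the positive axis.

As a check, for $D=3$ and ${\cal E}=\chi=0$, Eq.~(\ref{eq:super}) equals $(4\pi)^{-1}\int_0^\infty\dd t\,t^{3/2}\Ai(t)=1/(8\sqrt3\,\pi)$. This is the known ultra-relativistic value (see, for instance, Ref.~\cite{biermann}).

Note that $g/\kappa=\chi/\gamma^2$ tends to zero in this limit. A super-luminal relation can hence reduce the excitation rate by any prescribed factor, while both the gap and the acceleration remain arbitrarily small in Planck units. The controlling parameter is $\gamma^2g/\kappa$ rather than $g/\kappa$. A related cut-off underlies the synchrotron constraint on Lorentz violation of Ref.~\cite{jacobson}.

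\section{Summary}\label{sec:summary}

I have determined when a detector is insensitive to a Planck scale modification of the dispersion relation. For arbitrary smooth trajectories and couplings to any power of the field in $D\ge3$, the necessary and sufficient condition under the hypotheses of Result~\ref{r:1}(c) is that the speed stay below the least phase velocity. When that speed is exceeded, the leading response is the proper time integral of the instantaneous Cherenkov rate.

For the rotating detector, I have proved the dichotomy expected by Louko and Upton in all dimensions $D\ge3$, and I have obtained the profile of the transition at the critical speed for $D\ge2$. For the two dispersion relations that were originally studied, the sub-luminal correction grows with the Planck scale, while the super-luminal correction becomes important when $\gamma^2g$ is comparable to that scale.

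All these results concern the lowest order in the coupling. As was noted in Ref.~\cite{husain}, a response that grows with $\kappa$ signals the eventual failure of perturbation theory at a fixed coupling. I have not addressed the subsequent evolution of the detector, nor arbitrary trajectories in $(2+1)$ dimensions, where the estimate~(\ref{eq:Kbound}) is not available.

\begin{thebibliography}{99}
\bibitem{unruh} W.~G.~Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{dewitt} B.~S.~DeWitt, in {\it General Relativity: An Einstein Centenary Survey}, eds. S.~W.~Hawking and W.~Israel (Cambridge University Press, 1979).
\bibitem{gutti} S.~Gutti, S.~Kulkarni and L.~Sriramkumar, Phys. Rev. D {\bf 83}, 064011 (2011), arXiv:1005.1807.
\bibitem{review} L.~Sriramkumar, {\it What do detectors detect?}, arXiv:1612.08579.
\bibitem{kajuri} N.~Kajuri, {\it Polymer quantization predicts radiation in inertial frames}, arXiv:1508.00659.
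\bibitem{husain} V.~Husain and J.~Louko, Phys. Rev. Lett. {\bf 116}, 061301 (2016), arXiv:1508.05338.
\bibitem{landau} L.~D.~Landau, J. Phys. USSR {\bf 5}, 71 (1941).
\bibitem{frolov} V.~P.~Frolov and V.~L.~Ginzburg, Phys. Lett. A {\bf 116}, 423 (1986).
\bibitem{stargen} D.~J.~Stargen, N.~Kajuri and L.~Sriramkumar, Phys. Rev. D {\bf 96}, 066002 (2017), arXiv:1706.05834.
\bibitem{upton} J.~Louko and S.~D.~Upton, Phys. Rev. D {\bf 97}, 025008 (2018), arXiv:1710.06954; see Theorem~4.1 and Sec.~5.
\bibitem{rinaldi} M.~Rinaldi, Phys. Rev. D {\bf 77}, 124029 (2008), arXiv:0802.0618.
\bibitem{campo} D.~Campo and N.~Obadia, arXiv:1003.0112.
\bibitem{bailey} Q.~G.~Bailey, N.~A.~Nilsson and S.~J.~Star, arXiv:2609.33029.
\bibitem{tian} Z.~Tian, L.~Wu, L.~Zhang, J.~Jing and J.~Du, arXiv:2205.08669.
\bibitem{bunney} C.~R.~D.~Bunney and J.~Louko, arXiv:2609.25277.
\bibitem{stein} E.~M.~Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII, Sec.~1.
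\bibitem{suzuki} N.~Suzuki, Class. Quantum Grav. {\bf 14}, 3149 (1997).
\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions}, Eqs.~(10.19.8) and (9.10.17).
\bibitem{schwinger} J.~Schwinger, W.-Y.~Tsai and T.~Erber, Ann. Phys. (N.Y.) {\bf 96}, 303 (1976).
\bibitem{biermann} S.~Biermann {\it et al.}, Phys. Rev. D {\bf 102}, 085006 (2020), arXiv:2007.09523.
\bibitem{jacobson} T.~Jacobson, S.~Liberati and D.~Mattingly, Nature {\bf 424}, 1019 (2003).
\end{thebibliography}

\end{document}
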